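\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Satz}{Theorem}[section]
\newtheorem{Prop}[Satz]{Proposition}
\newtheorem{Lem}[Satz]{Lemma}
\newtheorem{Cor}[Satz]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Satz]{Definition}
\newtheorem{Bem}[Satz]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Flb}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\mk}{M_k^{(2)}}
\newcommand{\maass}{M_k^{\mathsf{Maass}}}
\newcommand{\D}{\mathcal{D}_{k,\underline{2\nu}}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\Pk}{\operatorname{Pk}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tq}{\tilde q}

\begin{document}

\begin{center}
{\Large\bf The Spezialschar Of Maass\\[1mm] And A Single Taylor Coefficient}
\end{center}
\begin{center}
Claude\\
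Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heim characterized the Maass Spezialschar in $\mk$ by a symmetry under elliptic Hecke operators, and by the condition that the modified Taylor coefficients $\D F$, $0\le\nu\le k/10$, are all diagonal. We prove that any single coefficient with $\nu\ge(9k)^4$ determines $F$ and decides whether $F$ is in the Spezialschar. For $\nu\ge(9k)^4p^6$ it is enough to test this coefficient with the single operator $T(p)$. Outside the Spezialschar the symmetry fails almost as strongly as possible: the resulting matrix, whose size is about $\nu/6$, has rank $\nu^{1-o(1)}$. This gives $\nu^{1-o(1)}$ non-vanishing Gross--Prasad periods in every large weight $k+2\nu$.
\end{abstract}

\section*{Introduction}

Let $\mk$ be the space of Siegel modular forms of degree $2$ and even weight $k$. The Maass Spezialschar $\maass$ arose in the proof of the Saito--Kurokawa conjecture (see \cite[\S6]{EZ}). It consists of the forms whose Fourier coefficients satisfy
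\[
A(n,r,m)=\sum_{d\mid(n,r,m)}d^{k-1}A\Bigl(\frac{nm}{d^2},\frac rd,1\Bigr)
\qquad\bigl((n,r,m)\neq(0,0,0)\bigr).
\]
Heim \cite{He} gave two other descriptions. An elliptic Hecke operator $T$ can act through either factor of $SL_2\times SL_2\subset Sp_2$. Let $\bowtie_T$ be the difference of the two actions. The first description says that $F\in\maass$ if and only if $F|_k\!\bowtie_T\,=0$ for all $T$. The second uses the differential operators
\[
\D:\mk\longrightarrow \mathsf{Sym}^2M_{k+2\nu},
\]
which are modular versions of the Taylor coefficients along the diagonal. Write
\begin{equation}\label{beta}
\D F=\sum_{f,g}\beta_{f,g}\,f\otimes g
\end{equation}
in the basis of normalized Hecke eigenforms, and call $\D F$ \emph{diagonal} if $\beta_{f,g}=0$ for $f\ne g$. Heim showed that the operators with $\nu\le k/10$ are jointly injective, and that $F\in\maass$ if and only if all of them send $F$ to diagonal tensors.

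In the first description one operator $T(p)$ is known to suffice. This follows from work of Roberts and Schmidt \cite{RS} and Weissauer \cite{We}; see the survey \cite[\S3.2]{FPRS}. That criterion concerns the whole function $F|_k\!\bowtie_{T(p)}$. The question of how many Taylor coefficients are needed has been studied for Jacobi forms, where one or two operators can in certain cases be omitted from the standard injective family \cite{AB,RaSh,DP}.

We show that one Hecke operator and one Taylor coefficient suffice, with an explicit bound, and we measure by how much the symmetry fails outside $\maass$. The \emph{rank} of a tensor is the rank of its coefficient matrix.

\begin{Satz}\label{main}
Let $k\ge10$ be even, let $p$ be a prime and let $\nu\ge(9k)^4p^6$. Then
\begin{equation}\label{kernel}
\boxed{\ \maass=\bigl\{F\in\mk\ \big|\ \D\bigl(F|_k\!\bowtie_{T(p)}\bigr)=0\bigr\}.\ }
\end{equation}
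Moreover there is a constant $C=C(k,p)$ such that for all these $\nu$ and all $F\in\mk\setminus\maass$
\begin{equation}\label{rank}
\rk\D\bigl(F|_k\!\bowtie_{T(p)}\bigr)\ \ge\ \nu\,\exp\bigl(-C(\log\log\nu)^2\bigr).
\end{equation}
\end{Satz}

The rank is at most $(k+2\nu)/12$, so the exponent of $\nu$ in (\ref{rank}) is optimal. For $k<10$ we have $\mk=\maass$. Heim's embedding theorem and his diagonal criterion also hold with a single operator.

\begin{Satz}\label{diag}
Let $k\ge10$ be even and let $\nu\ge(9k)^4$. Then $\D$ embeds $\mk$ into $\mathsf{Sym}^2S_{k+2\nu}$, and
\[
F\in\maass\iff\D F\text{ is diagonal}.
\]
\end{Satz}

A polynomial lower bound on $\nu$ cannot be avoided. We have $\dim\mk\sim k^3/8640$ and $\dim\maass=O(k)$, so each assertion of Theorem \ref{diag}, and also (\ref{kernel}), forces $\nu\ge(1+o(1))k^{3/2}/\sqrt{120}$. We do not determine the true exponent between $3/2$ and $4$. Both theorems rest on the following statement about the operators $\mathcal D_{2\nu}$ of Eichler and Zagier.

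\begin{Satz}\label{jacobi}
Let $k\ge4$ be even, $m\ge1$ and $\nu\ge\bigl(200k(m+2)\bigr)^2$. Then $\mathcal D_{2\nu}:J_{k,m}\to S_{k+2\nu}$ is injective.
\end{Satz}

We work modulo a prime $\ell$ of size about $\sqrt\nu$. There the Taylor coefficient of order $2\nu$ becomes a combination of twists of the coefficients of order less than $\ell$ (Section 1). The theta cycles of Tate and Jochnowitz \cite{Jo} separate these terms, so that one high coefficient recovers most of the low ones (Section 2). This gives the explicit statements (Section 3). The rank estimate follows by averaging over $\ell$ and iterating (Section 4).

\section*{Notation}

Throughout, $k\ge4$ is even and $\lambda=k-1$. The letters $j,t,v,w$ denote even integers. We write $M_w$ and $S_w$ for elliptic modular and cusp forms of level one, $J_{k,m}$ for Jacobi forms, and $\theta=q\,d/dq$. The expansions of $F\in\mk$ are
\[
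F(\tau,z,\tilde\tau)=\sum A(n,r,m)\,q^n\xi^r\tq^m=\sum_{m\ge0}\Phi_m\,\tq^m,\qquad\Phi_m\in J_{k,m}.
\]
Define $P_n\in\Z[r,N]$ by $\sum_nP_n(r,N)X^n=(1-rX+NX^2)^{-\lambda}$. For $\Phi=\sum c(n,r)q^n\xi^r\in J_{k,m}$ and $F\in\mk$ put
\[
H_j\Phi=\sum_{n,r}c(n,r)P_j(r,nm)\,q^n,\qquad H_jF=\sum_m(H_j\Phi_m)\,\tq^m .
\]
By \cite[Theorem 3.1]{EZ} we have $H_j\Phi\in M_{k+j}$, and this is a cusp form if $j>0$. The operators $\mathcal D_{2\nu}$ and $\D$ are non-zero constant multiples of $H_{2\nu}$. Since $\D$ commutes with $SL_2\times SL_2$, the tensor $\D(F|_k\!\bowtie_{T(p)})$ is a non-zero constant multiple of
\begin{equation}\label{comm}
\bigl(T(p)\otimes1-1\otimes T(p)\bigr)H_{2\nu}F .
\end{equation}
The letter $\ell$ denotes a prime with $\ell\ge100k$. We fix a place of $\overline\Q$ above $\ell$; the words \emph{integral} and \emph{reduction} refer to it.

\section{Ultraspherical Polynomials Modulo $\ell$}

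We begin with a bound for runs of zeros.

\begin{Lem}\label{runs}
Let $N\in\Fl^\times$. Let $\mu\neq0$ be a linear form on $\Flb[r^2]$ which is a combination of at most $R$ point evaluations. Among any $2R$ consecutive even integers $j\in[0,\ell/2]$ there is one with $\mu(P_j(r,N))\ne0$.
\end{Lem}

\begin{proof}
Put $Q_i=P_{2i}(r,N)$. Two applications of the recurrence
\[
(n+\lambda)\,rP_n=(n+1)P_{n+1}+(n+2\lambda-1)NP_{n-1}
\]
express $r^2Q_i$ through $Q_{i+1}$, $Q_i$ and $Q_{i-1}$. The coefficient of $Q_{i-1}$ is non-zero for $1\le i\le\ell/4$. Suppose that $\mu$ kills $Q_{i-R+1},\dots,Q_{i+R}$. Then it kills $UQ_i$ and $UQ_{i+1}$ for every polynomial $U$ of degree less than $R$ in $r^2$. By interpolation, $Q_i$ and $Q_{i+1}$ both vanish at a point in the support of $\mu$. Running the recurrence downwards, we find that $Q_0=1$ vanishes there, which is absurd.
\end{proof}

Put $r/\sqrt N=\zeta+\zeta^{-1}$ and $C_j=N^{-j/2}P_j$. The generating function gives
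\[
C_j=\sum_{|t|\le j}\gamma_j(t)\zeta^t,\qquad
\gamma_j(t)=\binom{\frac{j+t}2+\lambda-1}{\lambda-1}\binom{\frac{j-t}2+\lambda-1}{\lambda-1}.
\]
Here $\gamma_j$ is an even polynomial in $t$ with $\ell$-integral coefficients. It has degree $2\lambda-2$, also modulo $\ell$, and it vanishes at $t=j+2,j+4,\dots,j+2\lambda-2$.

For a function $u$ on the even integers and for odd $b\ge\lambda$, consider the divided difference with respect to $t^2$,
\[
\nabla_bu=\sum_{s=0}^{\lambda}\frac{u(t_s)}{\prod_{s'\ne s}(t_s^2-t_{s'}^2)},\qquad t_s=b-\lambda+2s .
\]
It kills the even polynomials of degree at most $2\lambda-2$. Its denominators are prime to $\ell$ if $b+\lambda<\ell$.

\begin{Lem}\label{dual}
Let $u_j(t)$ be the coefficient of $\zeta^t$ in $C_j$. Then $\nabla_bu_j=0$ for $b\ne j+\lambda$. The number $\nabla_{j+\lambda}u_j$ is non-zero, and it is an $\ell$-adic unit if $j+2\lambda<\ell$. In particular, for $t\geq 0$ the element $\zeta^t+\zeta^{-t}$ is a rational combination of the $C_j$ with $t-2\lambda\le j\le t$.
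\end{Lem}

\begin{proof}
If $b<j+\lambda$, then $u_j$ agrees with $\gamma_j$ at all the nodes $t_s$. If $b>j+\lambda$, then $u_j$ vanishes at all of them. If $b=j+\lambda$, only $t_0$ contributes, and we get
\[
\binom{j+\lambda-1}{\lambda-1}\Big/\Bigl((-4)^\lambda\,\lambda!\,(j+1)\cdots(j+\lambda)\Bigr).
\]
So up to this factor $\nabla_{j+\lambda}$ extracts the coefficient of $C_j$, and it involves only the exponents $j\le t\le j+2\lambda$.
\end{proof}

\begin{Def}
Put $\kappa=2\nu+\lambda$. A prime $\ell\ge100k$ is \emph{admissible} for $\nu$ if $1.02\,\ell^2\le\kappa\le1.48\,\ell^2$.
\end{Def}

Let $\ell$ be admissible and $\ep=\pm1$. Let $\sum_{|t|<\ell}u_\ep(t)\zeta^t$ be the remainder of $C_{2\nu}$ in $\Fl[\zeta^{\pm2}]$ modulo $(\zeta^{\ell+1}-\ep)(\zeta^{\ell-1}-\ep)$. It is unique, hence invariant under $\zeta\mapsto\zeta^{-1}$. The leading coefficient of $C_j$ is a unit for $j+k<\ell$. So there are unique $x_w,y_w,x'_t,y'_t\in\Fl$ such that, for both signs,
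\begin{equation}\label{remainder}
\sum_{|t|<\ell}u_\ep(t)\zeta^t=\sum_{k\le w<\ell}(x_w+\ep y_w)\,C_{w-k}+\sum_{\ell-k<t<\ell}(x'_t+\ep y'_t)(\zeta^t+\zeta^{-t}).
\end{equation}
Note that
\[
\zeta^{-\ell}(\zeta^{\ell+1}-\ep)(\zeta^{\ell-1}-\ep)=(r/\sqrt N)^\ell-\ep\,r/\sqrt N .
\]
Hence (\ref{remainder}) has the same value as $C_{2\nu}$ at every $(r,N)\in\Fl\times\Fl^\times$ with $\bigl(\frac N\ell\bigr)=\ep$.

\begin{Def}
An even weight $w$ with $2k<w<\ell/2$ is \emph{good} if
\[
x_wx_{w'}-y_wy_{w'}\ne0\qquad\text{for }w'=\ell+1-w\text{ and for }w'=\ell+3-w .
\]
\end{Def}

\begin{Prop}\label{good}
Let $\ell$ be admissible. All but at most $27k$ of the even weights $2k<w<\ell/2$ are good.
\end{Prop}

\begin{proof}
We show that the determinant is piecewise a unit times a non-zero polynomial in $w$ of degree less than $4k$.

\emph{Step 1: the remainder.} Write $\gamma=\gamma_{2\nu}$. The coefficient of $\zeta^t$ in $C_{2\nu}$ is $\gamma(t)$ for $|t|<\kappa$ and zero otherwise. For real $J\in[0,\ell]$ put
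\[
A_\pm=\Bigl\lfloor\frac{\kappa\pm J}{\ell+1}\Bigr\rfloor,\qquad
B_\pm=\Bigl\lfloor\frac{\kappa\pm J}{\ell-1}\Bigr\rfloor,\qquad
K_\pm=\{h\in\Z\mid A_\pm<h\le B_\pm\}.
\]
Let $K$ be the multiset $K_+\sqcup K_-$. Admissibility and $\ell\ge400$ give $2<2(\kappa\pm J)/(\ell^2-1)<3$ and
\begin{equation}\label{sizes}
|K_\pm|\in\{2,3\},\qquad \ell+2\le h\le\tfrac32\ell-2\quad(h\in K).
\end{equation}

Let $a$ be odd with $3\le a\le\ell-2$, and take $J=\ell-a$. Modulo $\zeta^{\ell+1}-\ep$, the coefficient of $\zeta^{a+1}$ in the remainder is $u_\ep(a+1)+\ep u_\ep(a-\ell)$. Modulo $\zeta^{\ell-1}-\ep$, the coefficient of $\zeta^{a-1}$ is $u_\ep(a-1)+\ep u_\ep(a-\ell)$. In $C_{2\nu}$ the contributing exponents are $h(\ell+1)-J$ and $h(\ell-1)-J$ respectively. Subtracting, we obtain in $\Fl$
\begin{equation}\label{diff}
u_\ep(a+1)-u_\ep(a-1)=\sum_{h=-A_-}^{A_+}\ep^{h+1}\gamma(a+h)-\sum_{h=-B_-}^{B_+}\ep^{h+1}\gamma(a-h).
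\end{equation}
For fixed $A_\pm$ and $B_\pm$ the right side is a polynomial in $a$. Its even part is
\begin{equation}\label{even}
-\sum_{h\in K}\ep^{h+1}\Gamma_h(a),\qquad\Gamma_h(a)=\tfrac12\bigl(\gamma(a+h)+\gamma(a-h)\bigr).
\end{equation}

\emph{Step 2: the coefficients $x_w$ and $y_w$.} Put $E(b)=\prod_{|i|<\lambda}(b+i)$, and let $0\le n<\lambda$. Since
\[
t_s^2-t_{s'}^2=4(s-s')(b-\lambda+s+s'),
\]
the rational function $E(b)\nabla_b(t^{2n+1})$ is a polynomial in $b$ with $\ell$-integral coefficients. It is even, because both factors are odd in $b$. The mean value theorem for divided differences gives
\[
\nabla_b(t^{2n+1})\sim\binom{n+1/2}{\lambda}b^{2n+1-2\lambda}\qquad(b\to\infty).
\]
So this polynomial has degree $2n$, and its leading coefficient is an $\ell$-adic unit.

For an even polynomial $g$ over $\Fl$ of degree at most $2\lambda-2$, let $\hat g$ be the odd polynomial of degree at most $2\lambda-1$ with $\hat g(a+1)-\hat g(a-1)=g(a)$. Put $(\Psi g)(b)=E(b)\nabla_b\hat g$. By the above, $\Psi$ is linear and $\Psi g$ is an even polynomial of the same degree as $g$. Taylor's formula gives
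\begin{equation}\label{Pi}
\Psi\Gamma_h=\Pi+h^2\Pi_1+(\text{degree}\le2\lambda-6),
\end{equation}
where $\Pi=\Psi\gamma$ and $\Pi_1=\Psi(\gamma''/2)$ are even, of exact degrees $2\lambda-2$ and $2\lambda-4$.

Let $b$ be odd with $2k<b\le\ell-2k$. Suppose that $A_\pm$ and $B_\pm$ are the same for all $J=\ell-a$ with $a$ odd and $|a-b|<\lambda$. By (\ref{diff}), $u_\ep$ agrees at the nodes of $\nabla_b$ with a polynomial of degree at most $2\lambda-1$. The even part of this polynomial is killed by $\nabla_b$, and its odd part is determined by (\ref{even}). Apply $\nabla_b$ to the coefficients in (\ref{remainder}). The last sum does not meet the nodes, so Lemma \ref{dual} gives
\begin{equation}\label{xy}
(x_{b+1},\,y_{b+1})=\text{unit}\cdot\Bigl(\sum_{h\in K\text{ odd}}\Psi\Gamma_h(b),\ \sum_{h\in K\text{ even}}\Psi\Gamma_h(b)\Bigr).
\end{equation}

\emph{Step 3: the determinant.} In the range $0<J<(\ell-1)/2$ there is at most one $J\equiv\pm\kappa \bmod(\ell+1)$, and at most one $J\equiv\pm\kappa\bmod(\ell-1)$. Removing them leaves at most three open intervals $I$, on each of which $A_\pm$ and $B_\pm$ are constant. Put $b=w-1$. For all but at most $3k$ of our weights, $[b-\lambda,b+\lambda]$ lies in one such $I$. Fix $I$, and let $K_\pm$ and $K$ be the sets attached to it.

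We have $w'-1=\ell-(b+\delta)$ with $\delta=\pm1$. The values of $J$ needed for $w'$ lie in $I$, so (\ref{xy}) holds for $w'$ with the multiset $K$. For $w$ itself we write
\[
J=\ell-a=(\ell+1)-(a+1)=(\ell-1)-(a-1),\qquad a\pm1\in I .
\]
So (\ref{xy}) holds for $w$ with the multiset $(K_-+1)\sqcup(K_+-1)$, in which all parities are reversed.

Let $n_0$ and $n_1$ be the numbers of even and of odd elements of $K$, and let $\sigma_0$ and $\sigma_1$ be the sums of their squares. Insert (\ref{Pi}) into (\ref{xy}). In the determinant the terms $n_0n_1\Pi(b)\Pi(b+\delta)$ cancel. Thus $x_wx_{w'}-y_wy_{w'}$ is a unit times the value at $b$ of a polynomial
\begin{equation}\label{det}
s\,\Pi(b)\Pi_1(b+\delta)+s^*\,\Pi_1(b)\Pi(b+\delta)+(\text{degree}\le4\lambda-8),
\end{equation}
which depends only on $I$ and $\delta$. Here $s=n_0\sigma_1-n_1\sigma_0$ and $s^*\in\Fl$.

On $I$ the differences $A_+-A_-$ and $B_+-B_-$ lie in $\{0,1\}$. By (\ref{sizes}), $K$ therefore consists of consecutive integers $h-1,h,\dots$ with one of six patterns of multiplicities:
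\[
\begin{array}{c|c@{\qquad\quad}c|c}
\text{pattern}&\pm s&\text{pattern}&\pm s\\\hline
(2,2)&4(2h-1)&(2,2,2)&8\\
(2,2,1)&2(2h-3)&(1,2,2)&2(2h+3)\\
(1,2,1)&4&(1,2,2,1)&3(2h+1)
\end{array}
\]
Again by (\ref{sizes}) we have $2\ell<2h-3<2h+3<3\ell$. So $s\ne0$ in every case.

If $s+s^*\ne0$, then (\ref{det}) has degree $4\lambda-6$. If $s+s^*=0$, the coefficient of $b^{4\lambda-7}$ is $-2\delta s$ times the leading coefficient of $\Pi\Pi_1$. In both cases (\ref{det}) is non-zero and has at most $4\lambda-6$ roots. With three intervals and two signs $\delta$, at most $3k+6(4\lambda-6)<27k$ weights are excluded.
\end{proof}

\section{Taylor Coefficients Of Jacobi Forms}

\subsection{Theta cycles}

The filtration $\fil g$ of a non-zero modular form $g$ modulo $\ell$ is the least weight in which it occurs. We use the following facts of Serre and Swinnerton-Dyer \cite{SD}. All weights in which $g$ occurs are congruent modulo $\ell-1$. The series $\theta g$ is again a modular form modulo $\ell$. If $\ell\nmid\fil g$, then $\theta g\neq0$ and $\fil\theta g=\fil g+\ell+1$. If $\ell\mid\fil g$ and $\theta g\ne0$, then $\fil\theta g$ is smaller than this by a positive multiple of $\ell-1$.

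On series $\sum_{\ell\nmid n}a(n)q^n$ consider the commuting operators
\[
\mathbf t_p:\ a(n)\longmapsto a(pn)+p^{-1}a(n/p)\qquad(p\ne\ell\text{ prime}),
\]
and the twist $\chi:a(n)\mapsto\bigl(\frac n\ell\bigr)a(n)$. We have $\mathbf t_p\chi=\bigl(\frac p\ell\bigr)\chi\mathbf t_p$, and $\chi=\theta^{(\ell-1)/2}$ modulo $\ell$. For $g=\sum a(n)q^n\in M_w$ put
\[
g^\natural=\sum_{\ell\nmid n}n^{-w/2}a(n)q^n,\qquad\text{so that}\quad\mathbf t_pg^\natural=p^{-w/2}(g|T(p))^\natural .
\]
Let $g\in M_w$ be an eigenform with $a(1)=1$ which is either cuspidal or the Eisenstein series of weight $k$. Then $g$ is integral. We call the reduction $e$ of $g^\natural$ an \emph{eigenseries of weight} $w$. Both $e$ and $\chi e$ are simultaneous eigenvectors of the $\mathbf t_p$ with first coefficient $1$, so they are determined by their eigenvalues. For such a series define the set of \emph{peaks}
\[
\Pk(e)=\{n\in\Z/(\ell-1)\mid\ell\text{ divides }\fil\theta^ne\}.
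\]
Clearly $\Pk(\chi e)=\Pk(e)+(\ell-1)/2$. The next lemma is a form of the analysis of theta cycles in \cite{Jo}.

\begin{Lem}\label{peaks}
Let $e$ be an eigenseries of weight $w$.
\begin{itemize}
\item[(a)] If $4\le w<\ell$, then $\Pk(e)=\{1-w/2,\ w/2-\eta\}$ with $\eta\in\{0,1\}$.
\item[(b)] If $\ell+3-2k\le w<\ell+k$, then any two peaks of $e$ have cyclic distance less than $2k$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $e$ come from $g$. The sequence $s_n=\fil\theta^ng$, $n\ge1$, has period $\ell-1$; we extend it periodically to $\Z$. Call $n$ a peak of $g$ if $\ell\mid s_n$. The peaks of $e$ are those of $g$ shifted by $w/2$.

At a peak we have $s_{n+1}=s_n+\ell+1-d(\ell-1)$ with $d\ge1$. If the next peak is $n+d'$, then $\ell\mid d+d'$. Over one period the numbers $d$ sum to $\ell+1$ and the numbers $d'$ sum to $\ell-1$. So there are at most two peaks in a period.

In case (a) we have $s_n=w+n(\ell+1)$ for $1\le n\le\ell-w$, so $\ell-w\equiv1-w$ is a peak of $g$. If neither $0$ nor $-1$ were a peak, we would get $s_{-1}=w-\ell-1<0$. Since $1-w\not\equiv0,-1$, this proves (a). It also proves (b) for $w<\ell$.

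If $\ell<w<\ell+k$, then $\fil g$ is $w$ or $w-\ell+1$, and its residue modulo $\ell$ lies in $[1,k]$. Hence no $n$ with $1\le n<\ell-k$ is a peak of $g$.
\end{proof}

\subsection{Recovering the low coefficients}

Let $\Phi\in J_{k,m}$ be integral, with $\ell\nmid m$. Let $h_w$ be the reduction of $m^{-w/2}(H_{w-k}\Phi)^\natural$. Thus
\[
h_w=\sum_{\ell\nmid n}\sum_r(nm)^{-k/2}c(n,r)\,C_{w-k}\,q^n,
\]
where $C_{w-k}$ is evaluated at $(r,nm)$. Put $h=h_{k+2\nu}$ and $\chi_m=\bigl(\frac m\ell\bigr)\chi$.

\begin{Prop}\label{recover}
Let $\ell$ be admissible for $\nu$ and let $w$ be good. There are linear maps $L_w$ and $L'_w$, independent of $\Phi$ and $m$, such that
\[
h_w=L_w(h)+L'_w(\chi_mh).
\]
\end{Prop}

\begin{proof}
Let $Y_t$ be defined like $h_w$, with $\zeta^t+\zeta^{-t}\in\Z[r^2/N]$ in place of $C_{w-k}$. By (\ref{remainder}),
\begin{equation}\label{relation}
h=\sum_{k\le v<\ell}(x_v+y_v\chi_m)h_v+\sum_{\ell-k<t<\ell}(x'_t+y'_t\chi_m)Y_t .
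\end{equation}
We locate each term with respect to the operators $\mathbf t_p$. Suppose that an integral series is a $\overline\Q$-linear combination of series $g_1^\natural,\dots,g_n^\natural$ attached to eigenforms, with eigenvalues $\alpha_i(p)$. It is killed by $\prod_i(\mathbf t_{p_i}-\alpha_i(p_i))$ for every choice of primes $p_i\ne\ell$. So its reduction lies in the sum of the generalized eigenspaces of the corresponding eigenseries.

Consequently $h_v$ involves only eigenseries of weight $v$. By Lemma \ref{dual}, $Y_t$ involves only eigenseries whose weights lie between $t-k+2\ge\ell+3-2k$ and $t+k<\ell+k$.

For $\eta\in\{0,1\}$ let $\pi_\eta$ be the projection onto the generalized eigenspaces with set of peaks $\{1-w/2,\ w/2-\eta\}$. These two peaks have cyclic distance $w-1-\eta\ge2k$. So $\pi_\eta$ kills $Y_t$ and $\chi_mY_t$, by Lemma \ref{peaks}(b).

Suppose that $\pi_\eta\chi_m^ih_v\ne0$, where $i\in\{0,1\}$. By Lemma \ref{peaks}(a) we have, for some $\eta'\in\{0,1\}$,
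\[
\{1-v/2,\ v/2-\eta'\}+i\,\frac{\ell-1}2=\{1-w/2,\ w/2-\eta\}\quad\text{in }\Z/(\ell-1).
\]
Adding the two elements on each side gives $\eta'=\eta$. Hence either $(v-w)/2$ or $(v+w)/2-1-\eta$ is congruent to $i(\ell-1)/2$. The first number has absolute value less than $(\ell-1)/2$, and the second lies strictly between $0$ and $\ell-1$. So either $i=0$ and $v=w$, or $i=1$ and $v=w':=\ell+1+2\eta-w$.

Apply $\pi_\eta$ and $\pi_\eta\chi_m$ to (\ref{relation}). We get
\begin{align*}
\pi_\eta h&=x_w\,\pi_\eta h_w+y_{w'}\,\pi_\eta\chi_mh_{w'},\\
\pi_\eta\chi_mh&=y_w\,\pi_\eta h_w+x_{w'}\,\pi_\eta\chi_mh_{w'} .
\end{align*}
Since $w$ is good, this system can be solved for $\pi_\eta h_w$. Finally $h_w=\pi_0h_w+\pi_1h_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobi}]
By \cite[Theorem 9.3]{EZ}, $J_{k,m}$ has a basis with coefficients in $\Z$. So it suffices to show $H_{2\nu}\Phi\ne0$ when the $c(n,r)$ are integers without a common factor.

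There is a prime between $x$ and $1.2x$ for every $x\ge25$ \cite{Na}. Put $R=m+2$ and $x=\sqrt{\kappa/1.48}$. We obtain an admissible prime
\[
\ell>1.16\sqrt\nu\ge232\,kR .
\]
Let $n_0\ge1$ be minimal such that $c(n_0,r)\not\equiv0\bmod\ell$ for some $r$. It exists because $c(m,2m)=c(0,0)$. Recall that
\[
c(n,r)=c(n,-r)=c(n-r+m,\,r-2m).
\]
Hence $c(n_0,r)\not\equiv0$ implies $|r|\le m$ or $|r|=2m$, and the latter needs $c(0,0)\not\equiv0$. So $\mu(U)=\sum_rc(n_0,r)U(r)$ is a non-zero linear form on $\Flb[r^2]$, made of at most $R$ evaluations.

We check that $\ell\nmid n_0$. If $c(0,0)\not\equiv0$, then $n_0\le m$. Otherwise all the $H_j\Phi$ are $O(q^{n_0})$ modulo $\ell$. The polynomials $P_0,P_2,\dots,P_{2m}$ span the polynomials of degree at most $m$ in $r^2$, so some $H_j\Phi$ with $j\le2m$ has order exactly $n_0$ modulo $\ell$. Sturm's bound \cite{St} then gives $n_0\le(k+2m)/12$.

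There are at least $\ell/4-k-1\ge56kR$ even weights in $(2k,\ell/2)$. They contain $28k$ disjoint blocks of $2R$ consecutive even weights. By Lemma \ref{runs} with $N=n_0m$, each block contains a weight $w$ with $h_w\ne0$. By Proposition \ref{good} one of these weights is good. Proposition \ref{recover} now gives $h\ne0$.
\end{proof}

\section{The Spezialschar}

\subsection{The diagonal criterion}

Part (a) of the next lemma is Aoki's estimate \cite{Ao}.

\begin{Lem}\label{first}
Let $0\ne F\in\mk$.
\begin{itemize}
\item[(a)] We have $\Phi_m\ne0$ for some $0\le m\le k/10$.
\item[(b)] If $k\ge10$, then $\Phi_m\ne0$ for some $1\le m\le k/5$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $\Phi_m$ be the first non-zero coefficient. Since $A(n,r,m)=A(m,r,n)$, it is $O(q^m)$. By \cite[Theorem 3.4]{EZ} some $H_j\Phi_m$ with $j\le2m$ is non-zero. Hence $12m\le k+2m$.

(b) By (a) we may assume $\Phi_0=\sum a(n)q^n\ne0$. Let $n\ge1$ be minimal with $a(n)\ne0$. Then $\Phi_n\ne0$, because $A(0,0,n)=a(n)$. If $a(0)=0$, then $n\le k/12$. Otherwise the Rankin--Cohen bracket $k\Phi_0\,\theta^2\Phi_0-(k+1)(\theta\Phi_0)^2\in S_{2k+4}$ has order exactly $n$. This gives $n\le(k+2)/6\le k/5$.
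\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
For $m\le k/5$ we have $200k(m+2)\le80k^2<(9k)^2$. So injectivity follows from Lemma \ref{first}(b) and Theorem \ref{jacobi}.

For $F\in\maass$ all the tensors $\D F$ are diagonal \cite[\S3.2]{He}. Conversely, let $\D F$ be diagonal. After subtracting the Maass lift of $\Phi_1$ we may assume $\Phi_1=0$. The coefficient of $\tq$ in $\D F$ is $\sum_f\beta_{f,f}f$, and it now vanishes. Hence $\D F=0$, and so $F=0$.
\end{proof}

\subsection{One Hecke operator}

Fix a prime $p$. For $F\in\mk$ let $F^*=\sum_m\Phi^*_m\tq^m$ be the series with coefficients
\begin{align*}
A^*(n,r,m)={}&A(pn,r,m)+p^{k-1}A\bigl(\tfrac np,\tfrac rp,m\bigr)\\
&-A(n,r,pm)-p^{k-1}A\bigl(n,\tfrac rp,\tfrac mp\bigr).
\end{align*}
Terms with non-integral arguments are zero. Up to a constant factor, $F^*$ is $F|_k\!\bowtie_{T(p)}$ evaluated at $(\tau,\sqrt p\,z,\tilde\tau)$. With the operator $V_p$ of \cite[\S4]{EZ} we have
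\[
\Phi_m^*=\Phi_m|V_p-\Phi_{pm}-p^{k-1}\Phi_{m/p}(\tau,pz)\in J_{k,pm}.
\]
Put $H_jF^*=\sum_m(H_j\Phi_m^*)\tq^m$. Since $P_j(pr,p^2N)=p^jP_j(r,N)$, a comparison of coefficients shows that $H_{2\nu}F^*$ is the tensor (\ref{comm}).

We use two known results.
\begin{itemize}
\item[(i)] The function $F^*(\tau,z,p\tilde\tau)$ is a modular form of weight $k$ for the paramodular group $K(p)$. It is a multiple of the difference of the two level raising operators of \cite{RS}, applied to $F$.
\item[(ii)] A cusp form $F$ with $F^*=0$ for one prime $p$ lies in $\maass$. This is proved in \cite{RS} under the Ramanujan conjecture, which holds by \cite{We}; see \cite[\S3.2]{FPRS}.
\end{itemize}

\begin{Lem}\label{star}
Let $F\in\mk\setminus\maass$. Then $\Phi_m^*\ne0$ for some $m\ge1$ with $pm\le3kp^3/16$.
\end{Lem}

\begin{proof}
The form $\Phi_0^*=\Phi_0|T(p)-(1+p^{k-1})\Phi_0$ is cuspidal. If it is non-zero, then $A^*(0,0,m)=-A^*(m,0,0)\ne0$ for some $1\le m\le k/12$, and we are done.

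Let $\Phi^*_0=0$. Then $\Phi_0$ is a multiple of the Eisenstein series. The Siegel Eisenstein series lies in $\maass$, and $F\mapsto F^*$ kills $\maass$. So we may assume that $F$ is cuspidal, and (ii) gives $F^*\ne0$.

The group $K(p)\cap Sp_2(\Z)$ is the stabilizer of a line in $\mathbb F_p^4$. Its index in $Sp_2(\Z)$ is $\iota=1+p+p^2+p^3\le15p^3/8$. By (i), the product of the $\iota$ translates of $F^*(\tau,z,p\tilde\tau)$ is a non-zero element of $M^{(2)}_{k\iota}$. If $\Phi_m^*$ is the first non-zero coefficient of $F^*$, this product is $O(\tq^{pm})$. Lemma \ref{first}(a) gives $pm\le k\iota/10$.
\end{proof}

\begin{proof}[Proof of (\ref{kernel})]
If $F\in\maass$, then $F^*=0$ by \cite{He}. Otherwise take $m$ as in Lemma \ref{star}. As $k\ge10$, we have $200k(pm+2)\le50k^2p^3\le\sqrt\nu$. Theorem \ref{jacobi} gives $H_{2\nu}\Phi_m^*\ne0$, so $H_{2\nu}F^*\ne0$.
\end{proof}

\section{The Rank Outside The Spezialschar}

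Fix $k$ and $p$. All constants in this section may depend on them. The space $\mk$ has a basis with coefficients in $\Z$ \cite{Ig}. Hence $V=\{F^*\mid F\in\mk\}$ also has such a basis $G_1,\dots,G_d$. We may assume $d\ge1$. For $j>0$ and $G\in V$, we identify $H_jG\in S_{k+j}\otimes S_{k+j}$ with its matrix of Fourier coefficients, with rows indexed by $n$ and columns by $m$. Put
\[
\rho(j)=\min_{0\ne G\in V}\rk H_jG .
\]
To prove (\ref{rank}) we must bound $\rho(2\nu)$ from below.

Rank conditions are defined over $\Q$, so the minimum is attained at some $G=\sum c_iG_i$ with algebraic $c_i$. Given $\ell$, we scale $G$ so that the $c_i$ are integral and do not all reduce to zero. We call such a $G$ \emph{primitive}. We write $\rk_\ell$ for the rank of a reduction.

\begin{Lem}\label{sum}
Let $\ell>p$ be admissible for $\nu$ and let $G\in V$ be primitive. Then
\[
\sum_{w\text{ good}}\rk_\ell H_{w-k}G\ \le\ 2\rk H_{2\nu}G .
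\]
\end{Lem}

\begin{proof}
Let $\mathbf h_w$ be the matrix obtained from the reduction of $H_{w-k}G$ by deleting the rows and columns with index divisible by $\ell$, and multiplying the entry $(n,m)$ by $(pnm)^{-w/2}$. Its columns are the series $h_w$ attached to the Jacobi forms $\Phi^*_m$. For good $w$, the operator $\theta$ is injective on forms of weight $w$ modulo $\ell$. Applying this in both variables gives $\rk\mathbf h_w=\rk_\ell H_{w-k}G$.

Put $\mathbf h=\mathbf h_{k+2\nu}$, and let $\mathbf h'$ arise from $\mathbf h$ by multiplying the entry $(n,m)$ by $\bigl(\frac{pnm}\ell\bigr)$. Both matrices have rank at most $\rk H_{2\nu}G$. Apply Proposition \ref{recover} to every column. The maps $L_w$ and $L'_w$ do not depend on the column, so the row space of $\mathbf h_w$ lies in the sum of the row spaces of $\mathbf h$ and $\mathbf h'$.

The rows of $\mathbf h_w$ are reductions of series $g^\natural$ with integral $g\in S_w$. By Lemma \ref{peaks}(a), different good weights have different sets of peaks. So the sum of the row spaces of the $\mathbf h_w$ is direct.
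\end{proof}

\begin{Cor}\label{infty}
There is $j_0$ such that $\rho(j)\ge d$ for all $j\ge j_0$.
\end{Cor}

\begin{proof}
By (\ref{kernel}), an element of $V$ is determined by its coefficients with $n,m\ge1$. So finitely many of these coefficients already show that $G_1,\dots,G_d$ are independent, and they do so modulo all large $\ell$. Every primitive $G$ therefore has a coefficient with non-zero reduction and with $n,m\geq 1$ bounded. Lemma \ref{runs} applies with $N=pnm$ and bounded $R$. Together with Proposition \ref{good} it gives $\gg\ell$ good weights with $\rk_\ell H_{w-k}G\ge1$. By Lemma \ref{sum}, $\rho(2\nu)\gg\sqrt\nu$ for large $\nu$.
\end{proof}

Next we show that a large rank survives reduction modulo most primes.

\begin{Lem}\label{height}
Let $j\ge j_0$. For all but $O(j)$ primes $\ell>j$, every primitive $G\in V$ satisfies $\rk_\ell H_jG\ge\rho(j)/(4d)$.
\end{Lem}

\begin{proof}
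Let $D=\dim S_{k+j}$, and let $B(G)$ be the block $1\le n,m\le D$ of $H_jG$. It has the same rank as $H_jG$. Put $u=\lfloor\rho(j)/d\rfloor\ge\rho(j)/(2d)$.

We first find $z_1,\dots,z_u\in\C^D$ such that the $du$ vectors $B(G_i)z_s$ are independent. This is a standard argument on locally linearly dependent operators (cf.\ \cite{BS}). Suppose that $z_1,\dots,z_s$ have been found, with $s<u$. Let $U$ be the span of the $ds$ vectors obtained so far. Choose $z$ such that $U'=U+B(V)z$ has maximal dimension, and assume $\dim U'<d(s+1)$. Then $B(G)z\in U$ for some $G\ne0$. If $B(G)z'\notin U'$ for some $z'$, then replacing $z$ by $z+\epsilon z'$ with small $\epsilon\ne0$ increases the dimension. So the image of $B(G)$ lies in $U'$, and $\rk B(G)<d(s+1)\le\rho(j)$. This is a contradiction, and we may take $z_{s+1}=z$.

Hence some $du\times du$ minor $\Delta$ of the matrix with columns $B(G_i)z_s$ is a non-zero polynomial in the coordinates of the $z_s$. It has degree at most $d$ in each coordinate. So we can choose all coordinates in $\{0,\dots,d\}$ in such a way that $\Delta$ is a non-zero integer. The coefficients of the $G_i$ grow polynomially, and
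\[
|P_j(r,N)|\le\binom{j+2\lambda-1}{j}N^{j/2}\qquad(r^2\le4N).
\]
Therefore $\log|\Delta|=O(uj\log j)$.

Suppose that $\rk_\ell H_jG\le u/2$ for some primitive $G=\sum c_iG_i$. The vectors $(\alpha_s)\in\Flb^{\,u}$ with $B(G)\sum\alpha_sz_s\equiv0$ form a space of dimension at least $u/2$. The vectors $(c_i\alpha_s)_{i,s}$ then show that the matrix of our minor has corank at least $u/2$ modulo $\ell$. So $\ell^{\lceil u/2\rceil}$ divides $\Delta$. This can hold for only $O(j)$ primes $\ell>j$.
\end{proof}

\begin{proof}[Proof of (\ref{rank})]
Let $\nu$ be large. By the prime number theorem there are $\gg\sqrt\nu/\log\nu$ admissible primes. Put $W=c\sqrt\nu/\log\nu$ with a small constant $c>0$. Then, for each $j\in[W,2W]$, at most half of the admissible primes are exceptional in Lemma \ref{height}. So some admissible $\ell$ is exceptional for at most half of these $j$.

By Proposition \ref{good}, at least $W/5$ of the remaining $j$ give a good weight $k+j$. Apply Lemma \ref{sum} to a primitive $G$ which attains $\rho(2\nu)$. This yields
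\[
\rho(2\nu)\ge\frac{W}{40d}\,\min_{W\le j\le2W}\rho(j).
\]
Hence there is $j_1$ such that, for $2\nu>j_1$,
\[
\frac{\rho(2\nu)}{2\nu}\ \ge\ \frac1{(\log\nu)^3}\ \min_{j_0\le j\le\sqrt\nu}\frac{\rho(j)}j .
\]
After $O(\log\log\nu)$ iterations we reach the range $j_0\le j\le j_1$, where $\rho(j)/j\ge1/j_1$. This proves (\ref{rank}) for large $\nu$. For the finitely many remaining $\nu\ge(9k)^4p^6$ we have $\rho(2\nu)\ge1$ by (\ref{kernel}), and we enlarge $C$. The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{Cor}\label{pairs}
Let $F\in\mk\setminus\maass$ and $\nu\ge64\,(9k)^4$. There are at least
\[
\tfrac12\,\nu\exp\bigl(-C(k,2)(\log\log\nu)^2\bigr)
\]
mutually disjoint pairs $\{f,g\}$ of distinct eigenforms in $S_{k+2\nu}$ with $\beta_{f,g}\ne0$ in (\ref{beta}).
\end{Cor}

\begin{proof}
Let $a_f(2)$ be the eigenvalue of $T(2)$ on $f$. Up to a constant factor, the tensor (\ref{comm}) for $p=2$ has the skew-symmetric matrix $\bigl((a_f(2)-a_g(2))\beta_{f,g}\bigr)$. If its rank is $2n$, it has a principal submatrix of size $2n$ with non-zero Pfaffian. A non-zero term of this Pfaffian gives $n$ disjoint pairs.
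\end{proof}

\begin{Bem}
For a cuspidal eigenform $F\notin\maass$, the numbers $\beta_{f,g}$ are, up to non-zero factors, periods for $SO(5)\times SO(4)$. The Gross--Prasad conjecture \cite{GP} relates them to the central values $L(\frac12,F\times f\times g)$. The implication from a non-zero period to a non-zero central value, for generic Arthur parameters, is due to Jiang and Zhang \cite{JZ}. One expects almost all of the roughly $\nu^2/72$ periods to be non-zero. Corollary \ref{pairs} does not reach this, and a bound on the rank alone cannot do so.
\end{Bem}

\end{document}
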